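\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\Wend}{W_{\mathrm{end}}}

\title{Optimal Hashing for Near Neighbors\\ with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

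\maketitle

\begin{abstract}
A data structure for the $c$-approximate near neighbor problem stores $n$ points of a Euclidean space and, given a query within distance $r$ of one of them, returns one within distance $cr$.
Hashing is known to achieve query time $n^{\rho+o(1)}$ and space $n^{1+\rho+o(1)}$ with the optimal exponent $\rho = 1/(2c^2-1)$, but the factors $n^{o(1)}$ in the known bounds exceed every power of $\log n$.
This paper replaces them by polylogarithmic factors, for arbitrary data sets and at every interior point of the optimal hashing trade-off between time and space.
\end{abstract}

\section{Introduction}

Nearest neighbor search is a basic primitive in computational geometry, information retrieval and machine learning.
A set of $n$ points in $\R^d$ is given in advance, and the task is to store it so that a point close to a given query can be found quickly.
In high dimension, the known exact solutions need either space exponential in $d$ or almost linear query time, so one allows an approximation factor $c>1$.
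This paper is about the version with a fixed distance scale $r$: if some data point is within distance $r$ of the query, we must return a data point within distance $cr$.

The standard way to obtain sublinear query time together with subquadratic space is hashing.
The space is covered by random regions so that close points tend to share a region and distant points do not.
A query then inspects only the data stored in its own regions.
The quality of such a scheme is usually summarized by an exponent $\rho$: the query time is about $n^{\rho}$ and the space is about $n^{1+\rho}$.

Locality-sensitive hashing was introduced by Indyk and Motwani~\cite{IM98}, who obtained $\rho = 1/c$.
For the Euclidean distance this was improved slightly in~\cite{DIIM04}, and then to $\rho = 1/c^2+o(1)$ by Andoni and Indyk~\cite{AI06}.
Further progress came from regions that depend on the data~\cite{AINR14}.
Andoni and Razenshteyn~\cite{AR15} reached $\rho = 1/(2c^2-1)+o(1)$.
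Andoni, Laarhoven, Razenshteyn and Waingarten~\cite{ALRW17} extended this to a trade-off between query time $n^{\rho_q+o(1)}$ and space $n^{1+\rho_u+o(1)}$, valid whenever
\[
c^2\sqrt{\rho_q} + (c^2-1)\sqrt{\rho_u} \geq \sqrt{2c^2-1}.
\]

These exponents cannot be improved by hashing.
The value $1/c^2$ is optimal for data-independent hash families~\cite{OWZ14}.
The value $1/(2c^2-1)$ is optimal for data-dependent families with short descriptions~\cite{AR16}, and the whole trade-off is optimal in the list-of-points model of~\cite{ALRW17}.
Outside these models, function inversion gives better exponents when the space is close to linear~\cite{McC24,DGYZ26}.
At the balanced point $\rho_q=\rho_u$ we know of no published improvement on~\cite{AR15,ALRW17}.

What remains unsettled for hashing is the term $o(1)$, and it is large.
In~\cite{AI06} it is $O(\log\log n/\log^{1/3} n)$, see~\cite{AIR18}, which amounts to a factor $\exp(O(\log^{2/3} n \log\log n))$ in the running time.
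In~\cite{AR15} the initial dimension reduction alone changes $c$ by an inverse power of $\log\log n$.
The loss has two independent sources.
First, a good random covering has too many regions to be searched directly, so it is assembled from smaller coverings, and each of them costs a factor.
This occurs already for random data on a sphere~\cite{BDGL16,Chr17,ALRW17}.
Second, an arbitrary data set is made to resemble a random one by repeatedly removing dense clusters and cutting them into thin shells, and the query has to visit many of the pieces.
A much simpler data-dependent algorithm was given for the Hamming distance in~\cite{ARS17}, but it does not reach the optimal exponent.

This paper removes both losses.
For every fixed $c>1$ and all fixed $\rho_q,\rho_u>0$ on the curve above, we construct a data structure for arbitrary data sets with query time $(d+n^{\rho_q})\log^{O(1)} n$ and with space and preprocessing time $(dn+n^{1+\rho_u})\log^{O(1)} n$.
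The construction does no clustering.
It keeps weights on the data points and, before each random step, maps the whole space onto a sphere by a stereographic projection under which the weighted data have almost zero mean.
One geometric inequality for this projection yields the optimal exponent.

\section{Preliminaries}

\subsection{Near neighbor search}

All norms are Euclidean, and $\ln$ is the natural logarithm.

\begin{definition}
Let $c>1$ and $r>0$.
A data structure for the \emph{$(c,r)$-approximate near neighbor problem}, or \emph{$(c,r)$-ANN}, is built by a randomized algorithm from a set $P \subseteq \R^d$ of $n$ points.
For every fixed $q \in \R^d$ such that $\norm{p-q}\leq r$ for some $p \in P$, the query algorithm must return, with probability at least $2/3$, a point $p' \in P$ with $\norm{p'-q} \leq cr$.
\end{definition}

We work in the real RAM model.
Arithmetic, rounding, square roots, exponentials, and sampling of a uniform or a standard normal number take constant time.
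A Poisson variable can then be sampled in time proportional to one plus its value.
Space is the number of stored reals and pointers.

\subsection{Gaussian vectors and Poisson sums}

If $\vc{g}$ is a standard normal vector and $\vc{x}$ is fixed, then
\begin{equation} \label{eq:gauss}
\E \exp\left(\ip{\vc{g}}{\vc{x}} - \tfrac12\norm{\vc{x}}^2\right) = 1.
\end{equation}
The function under the expectation is the density of $N(\vc{x},I)$ with respect to $N(0,I)$.
We use the Johnson--Lindenstrauss lemma in the following form.

\begin{theorem}[\cite{JL84,DG03}] \label{thm:jl}
Let $0<\varepsilon<1/2$, and let $A$ be a $k\times d$ matrix with independent $N(0,1/k)$ entries.
For every $x\in\R^d$, the inequalities $(1-\varepsilon)\norm{x} \leq \norm{Ax}\leq (1+\varepsilon)\norm{x}$ hold with probability at least $1-2\exp(-\Omega(\varepsilon^2k))$.
\end{theorem}

Finally, let $Z=\sum_i Z_i$ be a sum of independent, identically distributed variables, where the number of terms is an independent Poisson variable. Then
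\begin{equation} \label{eq:poisson}
\E Z^2 = (\E Z)^2 + \E \sum_i Z_i^2 .
\end{equation}

\section{The problem and the main result}

\subsection{The optimal trade-off}

We state the previous bound for comparison. It is not used in the proofs.

\begin{theorem}[\cite{ALRW17}] \label{thm:alrw}
Let $c>1$ and $\rho_q,\rho_u \geq 0$ satisfy
\begin{equation} \label{eq:curve}
c^2\sqrt{\rho_q} + (c^2-1)\sqrt{\rho_u} = \sqrt{2c^2-1}.
\end{equation}
Then $(c,r)$-ANN has a data structure with query time $n^{\rho_q+o(1)}+dn^{o(1)}$ and space $n^{1+\rho_u+o(1)}+O(dn)$.
\end{theorem}

\begin{problem}
Can the factors $n^{o(1)}$ in Theorem~\ref{thm:alrw} be replaced by powers of $\log n$?
\end{problem}

To our knowledge this was open even for the weaker exponent $1/c^2$ of~\cite{AI06}.

\subsection{The main theorem}

We answer the question at all points of the curve~\eqref{eq:curve} other than its two endpoints.

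\begin{theorem} \label{thm:main}
Let $c>1$ and $\rho_q,\rho_u>0$ satisfy~\eqref{eq:curve}.
There is a constant $C=C(c,\rho_q)$ such that $(c,r)$-ANN for $n$ points in $\R^d$ has a data structure with
\begin{itemize}
\item query time $O\big((d+n^{\rho_q})\log^C n\big)$, and
\item space and preprocessing time $O\big((dn+n^{1+\rho_u})\log^C n\big)$.
\end{itemize}
\end{theorem}

Take $\rho_q=\rho_u$, and note that the Hamming distance on $\{0,1\}^d$ is the square of the Euclidean distance. This gives the following.

\begin{corollary}
For every fixed $c>1$, the problem $(c,r)$-ANN can be solved with query time $(d+n^{\rho})\log^{O(1)} n$ and with space and preprocessing time $(dn+n^{1+\rho})\log^{O(1)} n$.
Here $\rho=1/(2c^2-1)$ for the Euclidean distance and $\rho=1/(2c-1)$ for the Hamming distance.
\end{corollary}

\subsection{An overview of the proof}

As in~\cite{ALRW17}, the data structure is a random tree labelled by Gaussian vectors, and a point follows the branches that are correlated with it.
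As in~\cite{AK20}, the correlation is accumulated along the branch.
Let $p$ be a near neighbor of the query $q$.
The proof has three parts.

The first part is geometric.
Every data point carries a weight, which changes along a branch.
Before each step we choose a stereographic projection $\phi$ under which the weighted data have almost zero mean.
If a noticeable part of the weight is close to $q$, then a random sample finds an answer.
Otherwise $1-\ip{\phi(p)}{\phi(q)}$ is at most about $\xi(p)/c^2$, where $\xi$ is a function that does not depend on $q$ and has weighted mean about $1$ (Lemma~\ref{lem:near}).
For $\xi(p)=1$ this is exactly the angle between $p$ and $q$ in a random instance.

The second part deals with the points for which $\xi(p)>1$, so that the angle may be too large.
The weights are multiplied by Gaussian likelihood ratios, as in Eldan's stochastic localization~\cite{Eld13}, and also by a bonus that is linear in $\xi-1$.
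Since the data are centered, neither factor changes the total weight to first order.
The extra cost of keeping $p$ and $q$ on a common branch is linear in $\ip{\phi(p)}{\phi(q)}$, and the bonus compensates for it (Claim~\ref{cl:block}).
Thus the logarithm of the weight of $p$ grows at least in proportion to the cost incurred.
It cannot pass $\ln n$ by much, because the total weight stays close to at most $n$.
So an answer must be sampled before the cost exceeds $n^{\rho_q}$ for the query and $n^{\rho_u}$ for the data point.
Multiplicative weights were used for data-dependent hashing in a different way, to build distributions over cuts, in~\cite{ANNRW18}.

The third part makes the tree cheap to search.
The steps are grouped into blocks of geometrically decreasing length, so the tree has depth $O(\log\log n)$.
Every node has children of a constant number of types.
A suitable choice of types keeps the random fluctuations under control, at the price of a constant factor per level.
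A change of measure and a second moment estimate, in the style of~\cite{LPP95}, show that a suitable branch exists with probability $\log^{-O(1)} n$.

\section{Parameters and reductions}

\subsection{Parameters}

From now on $c$, $\rho_q$ and $\rho_u$ are as in Theorem~\ref{thm:main}, and all implicit constants depend only on them.
We scale so that $r=1$.
We assume that $n$ is sufficiently large, since otherwise exhaustive search suffices.
Put
\[
L=\ln n, \qquad \delta=\frac1L, \qquad \alpha = 1-\frac1{c^2}, \qquad \beta=\sqrt{1-\alpha^2}, \qquad a=\frac{\sqrt{\rho_q}}{\beta}, \qquad b=\frac{\sqrt{\rho_u}}{\beta}.
\]
Since $c^2\beta=\sqrt{2c^2-1}$, condition~\eqref{eq:curve} takes the form
\begin{equation} \label{eq:ab}
a+\alpha b=1, \qquad \text{where} \qquad \rho_q=\beta^2a^2, \quad \rho_u=\beta^2b^2 .
\end{equation}

\subsection{Reduction to small dimension and small spread}

\begin{definition}
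A set $P\subseteq\R^k$ is \emph{tame} if $|P|\leq n$, $k\leq L^4$, and the distance between any two distinct points of $P$ lies in $[L^{-3},L^4]$.
\end{definition}

The following reduction is standard. We include it because the errors have to be $O(\delta)$.

\begin{proposition} \label{prop:tame}
Given $n$ data points in $\R^d$, one can compute in randomized time $dnL^{O(1)}$ a family of tame sets of total size at most $n$, whose points are labelled by data points.
In time $dL^{O(1)}$, a query $q$ is then mapped to a point $q'$ and to a set $P'$, which is either empty or a member of the family.
If $q$ is fixed and is within distance $1$ of a data point, then with probability at least $0.98$:
\begin{itemize}
\item[(a)] some point of $P'$ is within distance $1+\delta$ of $q'$, and
\item[(b)] every point of $P'$ within distance $c-\delta$ of $q'$ has its label within distance $c$ of $q$.
\end{itemize}
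\end{proposition}

\begin{proof}
Let $\varepsilon=\delta/(10c)$.
Apply the matrix $A$ of Theorem~\ref{thm:jl} with a suitable $k=\Theta(L^3)$, and put $q'=Aq$.
With probability at least $0.99$, the $n$ distances from $q$ to the data points are preserved up to factors $1\pm\varepsilon$.
Round the images of the data points to a grid of spacing $\varepsilon/\sqrt{k}\geq L^{-3}$, which moves each of them by at most $\varepsilon$.
Label each resulting grid point by one of the data points mapped to it.
The image of the near neighbor is within distance $1+2\varepsilon\leq 1+\delta$ of $q'$.
A grid point within distance $c-\delta$ of $q'$ has its label within distance $(c-\delta+\varepsilon)/(1-\varepsilon)\leq c$ of $q$.

Now split the grid points by a randomly shifted partition into cubes of side $200\sqrt{k}$.
Each cube has diameter $200k\leq L^4$, so the parts are tame.
Keep the nonempty cubes in a search tree, and let $P'$ be the part in the cube of $q'$.
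Two points at distance at most $2$ have $\ell_1$-distance at most $2\sqrt{k}$, so they are separated with probability at most $0.01$.
\end{proof}

\section{Balanced projections}

\subsection{Stereographic projections}

\begin{definition}
The \emph{projection} with center $\mu\in\R^k$ and radius $\sigma>0$ is the map $\phi:\R^k\to\R^{k+1}$ given by
\[
\phi(x)=\left(\xi(x)\,\frac{x-\mu}{\sigma},\ \xi(x)-1\right), \qquad \text{where} \qquad \xi(x)=\frac{2\sigma^2}{\sigma^2+\norm{x-\mu}^2}\in(0,2].
\]
It is \emph{balanced} for a probability distribution $\nu$ on $\R^k$ if $\norm{\E_{x\sim\nu}\,\phi(x)}\leq\delta$.
\end{definition}

This is the inverse stereographic projection that takes the sphere of radius $\sigma$ around $\mu$ to the equator.
We denote the last coordinate vector of $\R^{k+1}$ by $\vc{e}$, so that $\xi(x)-1=\ip{\phi(x)}{\vc{e}}$.

\begin{lemma} \label{lem:chord}
For all $x,y\in\R^k$ we have $\norm{\phi(x)}=1$ and
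\[
\norm{\phi(x)-\phi(y)}^2=\xi(x)\,\xi(y)\,\frac{\norm{x-y}^2}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu=0$ and $\sigma=1$, so that $\norm{x}^2=2/\xi(x)-1$. Then
\begin{align*}
2-2\ip{\phi(x)}{\phi(y)} &= 2\xi(x)+2\xi(y)-2\xi(x)\xi(y)\big(1+\ip{x}{y}\big) \\
&= \xi(x)\xi(y)\big(\norm{x}^2+\norm{y}^2-2\ip{x}{y}\big).
\end{align*}
The case $x=y$ gives the first assertion, and the second one follows.
\end{proof}

\subsection{Computing a balanced projection}

Centering a measure on the sphere by a conformal map is a classical device.
It goes back to Hersch~\cite{Her70} and to the conformal barycenter of Douady and Earle~\cite{DE86}, and it was used for graph partitioning in~\cite{ST07}.
The iteration below is a known method for fitting a multivariate $t$-distribution~\cite{KTV94}.
We prove the bound on its running time that we need.

\begin{lemma} \label{lem:center}
Let $\nu$ be a probability distribution on a tame set $P$ such that no point has probability greater than $1/2$.
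A balanced projection for $\nu$ can be computed deterministically in time $|P|L^{O(1)}$.
\end{lemma}

\begin{proof}
All expectations are over $x\sim\nu$. Consider the function
\[
F(\mu,\sigma)=\E\ln\frac{\sigma^2+\norm{x-\mu}^2}{\sigma}=\E\ln\frac{2\sigma}{\xi(x)}.
\]
There is a random pair $(x,y)$ with both marginals $\nu$ and with $x\neq y$ always.
To obtain it, represent the points by half-open arcs of a circle, with lengths proportional to their probabilities, and take two random antipodal points.
Lemma~\ref{lem:chord} and $\norm{\phi(x)-\phi(y)}\leq2$ give $(2\sigma/\xi(x))(2\sigma/\xi(y))\geq\norm{x-y}^2\geq L^{-6}$.
Hence $F\geq-3\ln L$ everywhere.
We start with $\mu\in P$ and $\sigma=L^4$, where $F\leq\ln(2L^4)$.

Given $(\mu,\sigma)$, put $t=\E\,\xi(x)$ and define
\[
\mu'=\frac1t\,\E\,\xi(x)x, \qquad \sigma'^2=\frac1t\,\E\,\xi(x)\norm{x-\mu'}^2 .
\]
We have $\sigma'>0$ because $\nu$ is not a point mass. By Jensen's inequality,
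\[
F(\mu',\sigma')-F(\mu,\sigma)\leq\ln\E\left[\frac{\xi(x)}{2\sigma}\cdot\frac{\sigma'^2+\norm{x-\mu'}^2}{\sigma'}\right]=\ln\frac{t\sigma'}{\sigma}.
\]
Let $\vc{m}=\E\,\phi(x)=\big(t(\mu'-\mu)/\sigma,\ t-1\big)$.
Taking the expectation of $\xi(x)\norm{x-\mu}^2/\sigma^2=2-\xi(x)$ gives $t(\sigma'^2+\norm{\mu'-\mu}^2)/\sigma^2=2-t$. Therefore
\[
\frac{t^2\sigma'^2}{\sigma^2}=t(2-t)-\frac{t^2\norm{\mu'-\mu}^2}{\sigma^2}=1-\norm{\vc{m}}^2 .
\]
So, as long as the projection is not balanced, replacing $(\mu,\sigma)$ by $(\mu',\sigma')$ decreases $F$ by at least $\delta^2/2$.
This can happen only $O(L^2\ln L)$ times, and each iteration takes time $O(k|P|)$.
\end{proof}

\subsection{Near pairs under a balanced projection}

The next lemma takes the place of the decomposition into dense clusters and a pseudo-random part in~\cite{AR15,ALRW17}.

\begin{lemma} \label{lem:near}
Let $\phi$ be balanced for $\nu$, and let $q$ be a point such that $\nu\{x:\norm{x-q}\leq c-\delta\}\leq\delta$.
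Then every $p$ with $\norm{p-q}\leq1+\delta$ satisfies
\[
c^2\big(\alpha-\ip{\phi(p)}{\phi(q)}\big)\leq\xi(p)-1+O(\delta).
\]
\end{lemma}

\begin{proof}
Since $\phi$ is balanced, $\E\norm{\phi(q)-\phi(x)}^2\leq2+2\delta$ and $\E\,\xi(x)\geq1-\delta$.
The points within distance $c-\delta$ of $q$ contribute at most $2\delta$ to $\E\,\xi(x)$.
Lemma~\ref{lem:chord} thus gives
\[
2+2\delta\geq\frac{\xi(q)}{\sigma^2}\,(c-\delta)^2(1-3\delta).
\]
Applying Lemma~\ref{lem:chord} once more, and using $\xi(p)\leq 2$, we get
\[
1-\ip{\phi(p)}{\phi(q)}=\frac{\xi(p)\,\xi(q)\norm{p-q}^2}{2\sigma^2}\leq\frac{\xi(p)(1+\delta)^3}{(c-\delta)^2(1-3\delta)}=\frac{\xi(p)}{c^2}+O(\delta).
\]
It remains to substitute $\alpha=1-1/c^2$.
\end{proof}

\begin{example}
Let $\nu$ be uniform on the sphere of radius $c/\sqrt2$ around the origin, in high dimension.
This is the usual random instance.
The projection with $\mu=0$ and $\sigma=c/\sqrt2$ is balanced, and $\xi=1$ on the sphere.
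Two points of the sphere at distance $1$ have $\ip{\phi(p)}{\phi(q)}=\alpha$, so the inequality of Lemma~\ref{lem:near} is tight for them.
\end{example}

\section{The data structure}

We derive Theorem~\ref{thm:main} from the following statement about tame sets.

\begin{theorem} \label{thm:core}
For every tame set $P\subseteq\R^k$ there is a randomized data structure with expected space and preprocessing time $|P|\,n^{\rho_u}L^{O(1)}$ and with the following properties.
For every fixed $q\in\R^k$, the expected query time is $n^{\rho_q}L^{O(1)}$, and the query returns either nothing or a point of $P$ within distance $c-\delta$ of $q$.
If some $p\in P$ satisfies $\norm{p-q}\leq1+\delta$, then a point is returned with probability at least $L^{-O(1)}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:core}}

Apply Proposition~\ref{prop:tame}.
For each of the tame sets, build $L^{O(1)}$ independent copies of the structure from Theorem~\ref{thm:core}, enough to raise its success probability to $0.99$.
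Given $q$, query the copies for $P'$ with $q'$ and return the label of the point found.
The tame sets have at most $n$ points in total, so the bounds of Theorem~\ref{thm:main} hold in expectation.
To make them hold always, stop the preprocessing or the query when it exceeds $100$ times the bound on its expected cost.
By Markov's inequality, the total probability of failure is at most $0.02+0.01+0.02<1/3$.
\qed

\subsection{Proof of Theorem~\ref{thm:core}}

We first fix the constants. Their values matter only in Claims~\ref{cl:steer} and~\ref{cl:hit}. Let
\[
\tau_0=\frac{1-\alpha}{2(1+\alpha)}, \qquad \tau_1=\frac{1+\alpha}{2(1-\alpha)}, \qquad C_0=108\,\frac{\tau_1}{\tau_0}+16, \qquad \omega=\frac{\min\{\rho_q,\rho_u\}}{12},
\]
\[
\varepsilon=\min\left\{\frac{\alpha^2\omega}{8},\ \frac1{3\tau_1C_0}\right\}, \qquad \theta=\frac{\tau_0\varepsilon}{2}, \qquad S=\frac{9}{\alpha\beta^2a\tau_0\varepsilon}.
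\]
Since $\tau_0\leq1/2\leq\tau_1$, each of $\varepsilon$, $\theta$ and $\tau_1\varepsilon$ is less than $1/100$.
Choose a constant $H_*\geq1/\varepsilon$ such that all $H\geq H_*$ satisfy
\begin{equation} \label{eq:large}
\frac{S}{\sqrt H}\leq\frac{\min\{a,b\}}{2}, \qquad \frac{8\sqrt H}{\beta^2}\leq\theta H, \qquad \frac{8\sqrt H}{\alpha\beta^2}\leq\frac{\omega H}{2}.
\end{equation}
One more constant $K$ will be chosen in Claim~\ref{cl:hit}. Put
\[
H_0=L+\theta^{-1}\ln L, \qquad H_j=(1-\theta)^jH_0, \qquad m_j=\lceil\varepsilon H_j/\delta\rceil ,
\]
and let $J$ be the least index with $H_J\leq H_*$. Then
\begin{equation} \label{eq:sizes}
J\leq\theta^{-1}\ln L+O(1), \qquad \sum_{j<J}m_j=O(L^2), \qquad \varepsilon H_j\leq m_j\delta\leq2\varepsilon H_j \quad \text{for } j<J.
\end{equation}

The basic procedure is called a \emph{block}.
Its input consists of a set $A\subseteq P$ with nonnegative weights $w$, a length $m$, and a real number $y$ with $|y|\leq\min\{a,b\}/2$.
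The number $y$ selects a nearby point of the curve~\eqref{eq:ab}. We put
\[
a'=a+\alpha y, \qquad b'=b-y, \qquad \gamma=\alpha a'+b', \qquad \kappa=\frac{b'+\alpha/\beta^2}{c^2}.
\]
Then $a',b'>0$ and $a'+\alpha b'=1$. Hence $a'<1$, $b'<1/\alpha$ and $\gamma=\alpha+\beta^2b'<1/\alpha$.
The block consists of $m$ \emph{rounds}, each of which does the following.

\begin{itemize}
\item[1.] If some weight is positive, record a point of largest weight, breaking ties by a fixed order.
If its weight exceeds the total weight of the other points, lower it to that total.
\item[2.] If some weight is still positive, let $\nu$ be the distribution proportional to $w$.
Record a random point drawn from $\nu$, and compute a balanced projection $\phi$ for $\nu$ by Lemma~\ref{lem:center}.
Otherwise let $\phi$ be the projection with $\mu=0$ and $\sigma=1$.
Record the center and the radius of $\phi$.
\item[3.] Draw and record a standard normal vector $\vc{g}\in\R^{k+1}$. Multiply the weight of every $x\in A$ by
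\[
\exp\left(\sqrt\delta\,\ip{\vc{g}}{\phi(x)}-\frac\delta2+\delta\kappa\big(\xi(x)-1\big)\right).
\]
\end{itemize}

After Step~1 no point has more than half of the total weight, so Lemma~\ref{lem:center} applies in Step~2.
The \emph{data score} and the \emph{query score} of a point $x\in\R^k$ in the block are the following sums over its rounds:
\[
\score_u(x)=\sum\left(\sqrt\delta\,\ip{\vc{g}}{\phi(x)}-\frac\delta2\right), \qquad
\score_q(x)=\sum\left(\sqrt\delta\,\gamma\ip{\vc{g}}{\phi(x)}-\frac{\delta\gamma^2}2\right).
\]

Next we define a random tree of depth $J$.
Each node $t$ has a weighted set $A_t$ of \emph{active} points, and each $x\in\R^k$ has two \emph{budgets} $B_u(t,x)$ and $B_q(t,x)$ there.
A \emph{type} is one of the $15$ pairs $(\iota,i)\in\{-1,0,1\}\times\{-3,-2,-1,0,1\}$.

\begin{itemize}
\item[4.] At the root, all points of $P$ are active and have weight $1$.
The budgets of every point are $B_u=\rho_uH_0+KJ$ and $B_q=\rho_qH_0+KJ$.
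\item[5.] A node $t$ of depth $j<J$ has, independently for each type $(\iota,i)$, a Poisson number of children of this type, with mean $\exp(i\omega H_j)$.
For each child $t'$ run an independent block on a copy of the weighted set $A_t$, with $y=\iota S/\sqrt{H_j}$.
Its length is $m_j$ if $\iota\neq0$, and $0$ if $\iota=0$.
\item[6.] Using the scores in the block of $t'$, put
\begin{align*}
B_u(t',x)&=B_u(t,x)+\score_u(x)-i\omega H_j-\ln15, \\
B_q(t',x)&=B_q(t,x)+\score_q(x)-i\omega H_j-\ln15 .
\end{align*}
Let $A_{t'}=\{x\in A_t: B_u(t',x)\geq\omega H_{j+1}\}$, with the weights produced by the block.
\end{itemize}

The whole tree is used in the analysis, but only a part of it is generated.
The data structure stores the root and the children of the nodes $t$ with $A_t\neq\emptyset$.
For each child it keeps the type and the records of the block.
A query $q$ is processed as follows.

\begin{itemize}
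\item[7.] \emph{Expand} the root. To expand a node of depth $j$, read the block of each of its stored children $t'$.
If a recorded point is within distance $c-\delta$ of $q$, return it and stop.
Otherwise compute $B_q(t',q)$, and expand $t'$ if $j+1<J$ and $B_q(t',q)\geq\omega H_{j+1}$.
\end{itemize}

\begin{claim} \label{cl:cost}
The expected space and preprocessing time are $|P|\,n^{\rho_u}L^{O(1)}$, and the expected query time is $n^{\rho_q}L^{O(1)}$.
\end{claim}

\begin{proof}
Fix $x\in\R^k$.
In each round the unit vector $\phi(x)$ is determined before $\vc{g}$ is drawn.
So $\E\exp(\score_u(x))=\E\exp(\score_q(x))=1$ in every block, by~\eqref{eq:gauss}.
Consequently, the children of $t$ of any one type contribute $\exp(B_u(t,x))/15$ in expectation to the sum of $\exp(B_u(t',x))$.
By induction on $j$,
\[
\E\sum_{t\text{ of depth }j}\exp(B_u(t,x))=\exp(\rho_uH_0+KJ)=n^{\rho_u}L^{O(1)}.
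\]
If $x$ is active at a node $t$ of depth $j$, then $\exp(B_u(t,x))\geq\exp(\omega H_j)$.
Given the path to $t$, the expected number of children of $t$ is at most $15\exp(\omega H_j)$.
Hence $x$ belongs to the input of at most $15J\,n^{\rho_u}L^{O(1)}$ blocks in expectation.
By Lemma~\ref{lem:center} and~\eqref{eq:sizes}, a block with a nonempty input $A$ takes time and space $|A|L^{O(1)}$.
Summing over $x\in P$ gives the first assertion.

The same argument with $B_q$ shows that the query reads $n^{\rho_q}L^{O(1)}$ blocks in expectation.
Each of them takes time $L^{O(1)}$.
\end{proof}

It remains to bound the probability of success.
Fix $q$, and fix $p\in P$ with $\norm{p-q}\leq1+\delta$.
A round is called a \emph{hit} if the point recorded in Step~1 is $p$, or if the distribution in Step~2 satisfies $\nu\{x:\norm{x-q}\leq c-\delta\}>\delta$.

For each round of a block we write
\[
\vc{u}=\phi(p), \qquad \vc{v}=\phi(q), \qquad \vc{z}=a'\vc{u}+b'\vc{v}, \qquad \hat{\vc{g}}=\vc{g}-\sqrt\delta\,\vc{z}.
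\]
We will look for a branch on which the vectors $\vc{g}$ behave as if their means were $\sqrt\delta\,\vc{z}$.
To a block we attach the following sums over its rounds:
\begin{gather*}
M=\sqrt\delta\sum\ip{\hat{\vc{g}}}{\vc{u}-\alpha\vc{v}}, \qquad
N=\sqrt\delta\sum\ip{\hat{\vc{g}}}{\vc{v}-\alpha\vc{u}}, \qquad
T=\delta\sum\frac{1-2\alpha\ip{\vc{u}}{\vc{v}}+\alpha^2}{2\beta^2}, \\
\lambda=\sum\left(\sqrt\delta\,\ip{\vc{g}}{\vc{z}}-\frac\delta2\norm{\vc{z}}^2\right), \qquad
G=T+\frac{M+\alpha N}{\beta^2}.
\end{gather*}
Here $\lambda$ is the log-likelihood ratio of the shifted law, and $G$ will measure the growth of the weight of $p$.
Since $|\ip{\vc{u}}{\vc{v}}|\leq1$, we have $\tau_0m\delta\leq T\leq\tau_1m\delta$.

\begin{claim} \label{cl:block}
Every block satisfies
\begin{gather}
\lambda-\score_q(q)=a'M+\beta^2a'^2T, \qquad \lambda-\score_u(p)=b'N+\beta^2b'^2T, \label{eq:costs} \\
\lambda=\frac{M+\gamma N}{\beta^2}+\frac\delta2\sum\norm{\vc{z}}^2 . \label{eq:llr}
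\end{gather}
If $p$ belongs to the input with positive weight and no round is a hit, then the block increases $\ln w(p)$ by at least $G-O(m\delta^2)$.
\end{claim}

\begin{proof}
For any vector $\vc{x}$,
\[
\left(\sqrt\delta\,\ip{\vc{g}}{\vc{z}}-\frac\delta2\norm{\vc{z}}^2\right)-\left(\sqrt\delta\,\ip{\vc{g}}{\vc{x}}-\frac\delta2\norm{\vc{x}}^2\right)
=\sqrt\delta\,\ip{\hat{\vc{g}}}{\vc{z}-\vc{x}}+\frac\delta2\norm{\vc{z}-\vc{x}}^2 .
\]
From $a'+\alpha b'=1$ and the definition of $\gamma$ we get
\[
\vc{z}-\gamma\vc{v}=a'(\vc{u}-\alpha\vc{v}), \qquad \vc{z}-\vc{u}=b'(\vc{v}-\alpha\vc{u}).
\]
Both $\vc{u}-\alpha\vc{v}$ and $\vc{v}-\alpha\vc{u}$ have squared length $1-2\alpha\ip{\vc{u}}{\vc{v}}+\alpha^2$.
The choices $\vc{x}=\gamma\vc{v}$ and $\vc{x}=\vc{u}$ now give~\eqref{eq:costs}.
The choice $\vc{x}=0$ gives~\eqref{eq:llr}, because $\beta^2\vc{z}=(\vc{u}-\alpha\vc{v})+\gamma(\vc{v}-\alpha\vc{u})$.

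For the last assertion, consider one round and put $\Delta=\alpha-\ip{\vc{u}}{\vc{v}}$.
We have $\beta^2\vc{u}=(\vc{u}-\alpha\vc{v})+\alpha(\vc{v}-\alpha\vc{u})$ and $1-2\alpha\ip{\vc{u}}{\vc{v}}+\alpha^2=\beta^2+2\alpha\Delta$.
So the contribution of the round to $G$ is
\[
\sqrt\delta\,\ip{\hat{\vc{g}}}{\vc{u}}+\delta\left(\frac12+\frac{\alpha\Delta}{\beta^2}\right).
\]
The round is not a hit, so Step~1 does not change $w(p)$.
Since $\ip{\vc{z}}{\vc{u}}=1-b'\Delta$, Step~3 increases $\ln w(p)$ by
\[
\sqrt\delta\,\ip{\hat{\vc{g}}}{\vc{u}}+\delta\left(\frac12-b'\Delta+\kappa\big(\xi(p)-1\big)\right).
\]
By the choice of $\kappa$, the second expression minus the first equals $\delta\kappa\big(\xi(p)-1-c^2\Delta\big)$.
As $w(p)>0$, the projection in this round is balanced for $\nu$.
As the round is not a hit, Lemma~\ref{lem:near} applies and shows that the difference is at least $-O(\delta^2)$.
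\end{proof}

The \emph{history} of a node of depth $j$ is the sequence of the types and of the vectors $\vc{g}$ in the $j$ blocks on the path to it.
The history determines the weights, projections, budgets and hits along the path.
The points sampled in Step~2 have no influence on any of these.
For a history of length $j$, let $\lambda_j$, $G_j$, $X_j$ and $Y_j$ be the sums over its blocks of $\lambda$, $G$, $\lambda-\score_q(q)$ and $\lambda-\score_u(p)$, respectively.
Let $R_j$ be the sum of the logarithms of the Poisson means for the types in the history. Put
\[
h_j=H_0-G_j, \qquad s_j=R_j-\lambda_j, \qquad D_j=X_j-\rho_qG_j, \qquad E_j=\frac{D_j}{a}+\frac{\alpha(Y_j-\rho_uG_j)}{b}.
\]
Informally, $h_j$ is the growth of $\ln w(p)$ that is still needed, and $\exp(s_j)$ is the expected number of branches that resemble the given one.
The numbers $D_j$ and $E_j$ measure how far the two costs are from their intended values.

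The block of a child of a node of depth $j$ is called \emph{calm} if $|M|\leq4\sqrt{H_j}$ and $|N|\leq4\sqrt{H_j}$.
We now prescribe the next type $(\iota,i)$ for a history of length $j<J$ whose types so far were the prescribed ones.
If some block of the history is not calm, the prescribed type is $(0,0)$. Otherwise it is
\[
\iota=\begin{cases}
0 & \text{if } h_j\leq H_{j+1}, \\
-1 & \text{if } h_j>H_{j+1} \text{ and } D_j\geq0, \\
1 & \text{if } h_j>H_{j+1} \text{ and } D_j<0,
\end{cases}
\qquad\qquad
i=1-\left\lfloor\frac{s_j}{\omega H_j}\right\rfloor .
\]
A history, or a node, is \emph{guided} if all its types are the prescribed ones.
Part~(b) of the next claim shows, inductively, that $i$ always lies in $\{-3,\dots,1\}$.

\begin{claim} \label{cl:steer}
Every guided history of length $j\leq J$ whose blocks are all calm satisfies
\begin{itemize}
\item[(a)] $H_j/2\leq h_j\leq H_j$,
\item[(b)] $0\leq s_j\leq4\omega H_j$,
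\item[(c)] $|D_j|\leq C_0\sqrt{h_j}$,
\item[(d)] $|E_j|=O(j)$.
\end{itemize}
The implicit constant does not depend on $K$.
\end{claim}

\begin{proof}
For $j=0$ we have $h_0=H_0$ and $s_0=D_0=E_0=0$.
Assume the claim for some $j<J$, write $H=H_j$, and consider the next block.
Since $H>H_*$, the inequalities~\eqref{eq:large} apply.

\textbf{(b).}
The choice of $i$ ensures that $\omega H\leq s_j+i\omega H<2\omega H$.
We have $\norm{\vc{z}}\leq a'+b'\leq2/\alpha$ and $\gamma\leq1/\alpha$.
So~\eqref{eq:llr}, \eqref{eq:sizes} and~\eqref{eq:large} give
\[
|\lambda|\leq\frac{8\sqrt H}{\alpha\beta^2}+\frac{4\varepsilon H}{\alpha^2}\leq\omega H .
\]
Hence $s_{j+1}=s_j+i\omega H-\lambda$ lies between $0$ and $3\omega H\leq4\omega H_{j+1}$.

If $\iota=0$, the block is empty, so $h_j$, $D_j$ and $E_j$ do not change.
In this case $h_j\leq H_{j+1}$, and (a), (c) and (d) follow.
From now on let $\iota\neq0$. Then
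\begin{equation} \label{eq:clock}
(1-\theta)H<h_j\leq H, \qquad \tau_0\varepsilon H\leq T\leq2\tau_1\varepsilon H, \qquad |y|=S/\sqrt H .
\end{equation}

\textbf{(a).}
We have $|G-T|\leq8\sqrt H/\beta^2\leq\theta H$, and so $\theta H\leq G\leq3\tau_1\varepsilon H$.
Therefore $h_{j+1}=h_j-G$ is at most $H_{j+1}$ and at least $(1-\theta-3\tau_1\varepsilon)H\geq H/2$.

\textbf{(c).}
By~\eqref{eq:costs} and $\rho_q=\beta^2a^2$,
\[
D_{j+1}-D_j=\big[(a'-a^2)M-\alpha a^2N\big]+\alpha\beta^2y(2a+\alpha y)\,T .
\]
The term in brackets has absolute value at most $8\sqrt H$.
We have $a\leq2a+\alpha y\leq3a$.
So, by~\eqref{eq:clock} and the choice of $S$, the last term has the sign of $\iota$ and absolute value between $9\sqrt H$ and $54(\tau_1/\tau_0)\sqrt H$.
As $\iota D_j\leq0$, we obtain
\[
|D_{j+1}|\leq\max\left\{|D_j|-\sqrt H,\ \tfrac12C_0\sqrt H\right\}.
\]
The second entry is at most $C_0\sqrt{h_{j+1}}$, because $h_{j+1}\geq H/2$.
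So is the first entry, because
\[
C_0\big(\sqrt{h_j}-\sqrt{h_{j+1}}\big)=\frac{C_0G}{\sqrt{h_j}+\sqrt{h_{j+1}}}\leq3C_0\tau_1\varepsilon\sqrt H\leq\sqrt H .
\]

\textbf{(d).}
By~\eqref{eq:ab} we have $E_j=X_j/a+\alpha Y_j/b-\beta^2G_j$.
Substitute~\eqref{eq:costs} and $\beta^2G=\beta^2T+M+\alpha N$.
The terms of order zero in $y$ cancel, and so do the two multiples of $yT$. What is left is
\[
E_{j+1}-E_j=\alpha y\left(\frac Ma-\frac Nb\right)+\beta^2y^2\left(\frac{\alpha^2}{a}+\frac\alpha b\right)T .
\]
This is $O(1)$, since $|y|=O(1/\sqrt H)$, $|M|,|N|\leq4\sqrt H$ and $T=O(H)$.
\end{proof}

Let $\Q$ be the following distribution on guided histories of length $J$.
Each block gets its prescribed type, and each vector $\vc{g}$ is drawn, given the past, from $N(\sqrt\delta\,\vc{z},I)$.
Under $\Q$ the vectors $\hat{\vc{g}}$ are standard normal given the past.
For a history of length $J$, let $\Wend$ be the total weight at the end of the last block, before Step~6.

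\begin{claim} \label{cl:good}
There is a constant $C_1$ such that, with $\Q$-probability at least $2^{-J-1}$, all blocks are calm and $\Wend\leq C_12^{J+1}n$.
\end{claim}

\begin{proof}
Given the earlier blocks, the sums $M$ and $N$ of the block that follows depth $j$ are sums of martingale differences.
Each has variance at most $4m_j\delta\leq4H_j$.
By Chebyshev's inequality the block is calm with conditional probability at least $1/2$.
So all blocks are calm with probability at least $2^{-J}$.

Steps~1 and~6 do not increase the total weight.
Let $W$ be the total weight before Step~3 of some round, and suppose that $W>0$.
By~\eqref{eq:gauss}, the conditional expectation of the total weight after this step is
\[
W\cdot\E_{x\sim\nu}\exp\big(\delta\ip{\vc{z}+\kappa\vc{e}}{\phi(x)}\big)
\leq W\big(1+\delta\ip{\vc{z}+\kappa\vc{e}}{\E_{x\sim\nu}\,\phi(x)}+O(\delta^2)\big)
\leq W\big(1+O(\delta^2)\big).
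\]
Here we used that $\norm{\vc{z}+\kappa\vc{e}}=O(1)$ and that $\phi$ is balanced.
A total weight of zero remains zero.
There are $O(L^2)$ rounds, so $\E_{\Q}\Wend\leq C_1n$ for a constant $C_1$.
By Markov's inequality, $\Wend>C_12^{J+1}n$ has probability at most $2^{-J-1}$.
\end{proof}

A guided history of length $J$, or a node with this history, is called \emph{good} if it has the two properties in Claim~\ref{cl:good}.

\begin{claim} \label{cl:hit}
If the constant $K$ is large enough, then the following holds for every good node.
All blocks on the path to it are stored, the query reads them unless it returns a point earlier, and one of them contains a hit.
\end{claim}

\begin{proof}
Let $t$ be the node of depth $j<J$ on the path. By Steps~4 and~6,
\begin{align*}
B_q(t,q)&=\rho_qH_0+KJ+(\lambda_j-X_j)-R_j-j\ln15=\rho_qh_j-D_j-s_j+KJ-j\ln15, \\
B_u(t,p)&=\rho_uH_0+KJ+(\lambda_j-Y_j)-R_j-j\ln15=\rho_uh_j-\frac b\alpha\left(E_j-\frac{D_j}a\right)-s_j+KJ-j\ln15 .
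\end{align*}
Recall that $\rho_q,\rho_u\geq12\omega$. By Claim~\ref{cl:steer}, both budgets are at least
\[
6\omega H_j-4\omega H_j-O\big(\sqrt{H_j}\big)-O(J)+KJ .
\]
The term $O(\sqrt{H_j})$ is at most $\omega H_j+O(1)$.
So, for a sufficiently large constant $K$, both budgets are at least $\omega H_j$.
Thus $p$ is active at every node of depth less than $J$ on the path, and each of these nodes passes the test in Step~7.
This proves the first two assertions.

Suppose that there is no hit on the path.
The initial weight of $p$ is $1$.
By Claim~\ref{cl:block} and~\eqref{eq:sizes}, its weight at the end of the last block satisfies
\[
\ln w(p)\geq G_J-O(1)=H_0-h_J-O(1)\geq L+\theta^{-1}\ln L-O(1),
\]
where we used $h_J\leq H_J\leq H_*$. On the other hand,
\[
\ln w(p)\leq\ln\Wend\leq L+J\ln2+O(1)\leq L+(\ln2)\,\theta^{-1}\ln L+O(1).
\]
Since $\ln2<1$, this is a contradiction for large $n$.
\end{proof}

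\begin{claim} \label{cl:exists}
The tree contains a good node with probability at least $4^{-J-1}/(J+1)$.
\end{claim}

\begin{proof}
For a guided node $t$ of depth $j$, write $s(t)$ for the value $s_j$ of its history.
Given this history, $t$ has a Poisson number of guided children, with mean $\exp(R_{j+1}-R_j)$, and their subtrees are independent and identically distributed.
The density of the law of the next block under $\Q$, with respect to its law in the tree, is $\exp(\lambda)$.
Hence, for every nonnegative function $f$ of histories of length $j+1$,
\begin{equation} \label{eq:spine}
\E\Big[\sum_{t'\text{ guided child of }t}e^{-s(t')}f(t')\ \Big|\ \text{history of }t\Big]=e^{-s(t)}\,\E_{\Q}\big[f\mid\text{history of }t\big].
\end{equation}

Let $Z_t$ be the sum of $e^{-s(t')}$ over the good nodes $t'$ in the subtree of $t$, and let $Z$ be this sum for the root.
Let $\mathcal{C}_j$ be the set of guided nodes of depth $j$ whose blocks are all calm.
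A node of depth $j$ outside $\mathcal{C}_j$ has $Z_t=0$.
Iterating~\eqref{eq:spine} and using Claim~\ref{cl:good}, we get
\[
\E Z\geq2^{-J-1}, \qquad \E[Z_t\mid\text{history of }t]\leq e^{-s(t)}, \qquad \E\sum_{t\in\mathcal{C}_j}e^{-s(t)}\leq1 .
\]
By Claim~\ref{cl:steer}(b), every $t\in\mathcal{C}_j$ has $s(t)\geq0$. Therefore also $\E\sum_{t\in\mathcal{C}_j}e^{-2s(t)}\leq1$.

Put $V_j=\E\sum_{t\in\mathcal{C}_j}Z_t^2$. Then $V_J\leq1$.
For $j<J$ we apply~\eqref{eq:poisson} to the sum $Z_t=\sum_{t'}Z_{t'}$ over the guided children of $t$, and obtain
\[
V_j\leq\E\sum_{t\in\mathcal{C}_j}e^{-2s(t)}+V_{j+1}\leq1+V_{j+1}.
\]
Thus $\E Z^2=V_0\leq J+1$, and the Cauchy--Schwarz inequality gives
\[
\Pr[Z>0]\geq\frac{(\E Z)^2}{\E Z^2}\geq\frac{4^{-J-1}}{J+1}. \qedhere
\]
\end{proof}

Condition on the shape of the tree, the types and all the vectors $\vc{g}$, and suppose that there is a good node.
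By Claim~\ref{cl:hit} there is a hit that the query reads unless it has already returned a point.
If the point recorded in Step~1 of this round is $p$, then the query succeeds, since $1+\delta\leq c-\delta$.
Otherwise the point sampled in Step~2 is within distance $c-\delta$ of $q$ with probability greater than $\delta$.
By Claim~\ref{cl:exists} and~\eqref{eq:sizes}, the query therefore returns a point with probability at least
\[
\frac{\delta\,4^{-J-1}}{J+1}=L^{-O(1)}.
\]
Together with Claim~\ref{cl:cost}, this proves Theorem~\ref{thm:core}.
\qed

\subsection{Final remarks}

The power of $\log n$ in Theorem~\ref{thm:main} depends on $c$ and on the point of the curve, and we have not tried to optimize it.
The dependence comes mainly from the depth $J\approx\theta^{-1}\ln\ln n$ of the tree.
Is there a construction in which the power is an absolute constant?

The proof does not cover the endpoints $\rho_u=0$ and $\rho_q=0$, where the constant $\omega$ vanishes and the budgets leave no room for branching.
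In particular, we do not know whether the query exponent $(2c^2-1)/c^4$ can be obtained by hashing with polylogarithmic overhead in both time and space.

\end{document}
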